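# The localized Turán theorem without largest cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradač, and independently Malec and Tompkins, proved that every $n$-vertex graph satisfies $\sum_e c(e)/(c(e)-1)\le n^2/2$, where $c(e)$ is the order of a largest clique containing the edge $e$. We prove two stronger inequalities in which largest cliques do not appear. The first uses only the numbers of triangles and $K_4$'s on each edge. The second uses a random greedy clique through the edge, and extends to cliques of every order. Both are tight precisely on Turán graphs, with no divisibility condition, which answers a question of Malec and Tompkins. We also prove a stability theorem with bounds of optimal order, and strengthen two localized bounds for graphs with a given number of edges.

## 1. Introduction

Throughout, $G=(V,E)$ is a simple graph with $n\ge1$ vertices and $m$ edges. The Turán graph $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose class sizes differ by at most one. It has $t_r(n)\le(1-1/r)n^2/2$ edges and $Z_s(n,r)\le\binom rs(n/r)^s$ cliques of order $s$.

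Let $\mathcal K_s$ be the set of $s$-cliques of $G$. For a clique $S$, let $N(S)$ be its common neighbourhood, with $N(\emptyset)=V$, and let $c(S)$ be the order of a largest clique containing $S$. The relation $u\not\sim v$ includes the case $u=v$.

### 1.1 Previous results

Bradač [7] and Malec and Tompkins [14] proved the *localized Turán theorem*
$$\sum_{e\in E}\frac{c(e)}{c(e)-1}\le\frac{n^2}{2}.\tag{1}$$
It is tight on $T_r(n)$ only when $r\mid n$. Malec and Tompkins asked for a version that is sharp in all divisibility cases.

Kirsch and Nir [11] extended (1) to larger cliques. Their result is the case $p=1$ of the following theorem of Aragão and Souza [3], valid for $1\le p\le s$:
$$\sum_{S\in\mathcal K_s}\binom{c(S)}{p}^{s/p}\binom{c(S)}{s}^{-1}\le|\mathcal K_p|^{s/p}.\tag{2}$$
Adak and Chandran [1] recently removed the divisibility condition for a localization at vertices:
$$|\mathcal K_s|\le\frac1n\sum_{v\in V}Z_s(n,c(v)).\tag{3}$$
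Liu and Ning [13] proved that the spectral radius satisfies
$$\lambda(G)^2\le2\sum_{e\in E}\Bigl(1-\frac1{c(e)}\Bigr).\tag{4}$$
See [10, 12, 15] for extensions of (4) to walks and further eigenvalues. Balogh, Bradač and Lidický [4] proved stability for (1): a graph within $o(n^2)$ of equality is within edit distance $o(n^2)$ of a Turán graph.

All of (1)–(4) are stated in terms of largest cliques. We show that much less information suffices.

### 1.2 New results

For an edge $e$, let $a=a(e)$ and $b=b(e)$ be the numbers of triangles and of $K_4$'s containing $e$. Thus $G[N(e)]$ has $a$ vertices and $b$ edges. Put
$$\mu(e)=\max\left\{\left\lfloor\frac{n^2}4\right\rfloor,\ b+a(n-a)+\left\lfloor\frac{(n-a)^2}4\right\rfloor\right\}.$$
The second entry is the number of edges in the join of $G[N(e)]$ and $T_2(n-a)$. This join has $n$ vertices and clique number $c(e)$. Hence Turán's theorem gives $\mu(e)\le t_{c(e)}(n)$.

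**Theorem 1.** *Every graph satisfies*
$$\sum_{e\in E}\frac1{\mu(e)}\le1,$$
*with equality if and only if $G\cong T_r(n)$ for some $2\le r\le n$. Consequently,*
$$\sum_{e\in E}\frac1{\operatorname{ex}(n,K_{c(e)+1})}\le1\tag{5}$$
*and*
$$\sum_{e\in E}\frac{\rho(e)}{\rho(e)-1}\le\frac{n^2}2,\qquad\text{where }\ \rho(e)=2+\frac{a(e)^2}{a(e)^2-2b(e)},\tag{6}$$
*with $\rho(e)=2$ if $a(e)=0$.*

Inequality (5) is the form that Malec and Tompkins asked for. In (6), $\rho(e)-2$ is Turán's lower bound on the clique number of $G[N(e)]$, so $\rho(e)\le c(e)$. Thus (1) remains true when $c(e)$ is replaced by this explicit lower bound.

For the second strengthening, start from a clique $S$ and repeatedly add a uniformly random common neighbour of the current clique, until none is left. Let $X_S$ be the order of the resulting maximal clique. Always $X_S\le c(S)$.

**Theorem 2.** *Let $2\le s\le n$. Then*
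$$\sum_{S\in\mathcal K_s}\mathbb E\,\frac1{Z_s(n,X_S)}\le1,\tag{7}$$
*with equality if and only if $G\cong T_r(n)$ for some $s\le r\le n$. Moreover,*
$$|\mathcal K_s|\le\frac1n\sum_{v\in V}\mathbb E\,Z_s(n,X_v).\tag{8}$$

Since $Z_s(n,r)$ is nondecreasing in $r$, inequality (7) implies (1), (5) and the Kirsch–Nir theorem. Likewise, (8) implies (3).

The gain can be a constant factor. Insert a clique of order $\lfloor\sqrt n\rfloor$ into each class of $T_3(n)$. Every edge then has $c(e)\ge\sqrt n$, so the left side of (1) is only $2/3+o(1)$ times the right side. However, almost every edge has $\mu(e)=(1/3+o(1))n^2$ and $\mathbb P(X_e=3)=1-o(1)$. So Theorem 1, and (7) with $s=2$, are asymptotically tight for this graph.

Next, define the *deficit*
$$\delta=\frac{n^2}2-\sum_{e\in E}\mathbb E\,\frac{X_e}{X_e-1}.$$
It is nonnegative by (7), and it is at most the difference between the two sides of (1). For graphs on the same vertex set, write $\operatorname{dist}(G,K)=|E(G)\,\triangle\,E(K)|$.

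**Theorem 3.** *There is a complete multipartite graph $K$ on $V$, with class sizes $n_1,\dots,n_r$ for some $r\ge1$, such that*
$$\frac13\operatorname{dist}(G,K)+\frac12\sum_{i=1}^r\Bigl(n_i-\frac nr\Bigr)^2\le\delta.$$
*In particular, $G$ is within distance $3\delta$ of a complete multipartite graph, and within distance $3\delta+2n\sqrt{2\delta}$ of a Turán graph.*

This strengthens the stability theorem of [4], and holds for every $n$. In the bound $3\delta$, the constant cannot be lowered below $12/5$. The order $n\sqrt\delta$ is also best possible.

Finally, we treat bounds in terms of edges. Given positive vertex weights $x$, let $\mathbb E^x$ refer to the greedy process in which each available vertex $v$ is chosen with probability proportional to $x_v$.

**Theorem 4.** (i) *Every graph satisfies*
$$\sum_{S\in\mathcal K_3}\mathbb E\left[\binom{X_S}2^{3/2}\binom{X_S}3^{-1}\right]\le m^{3/2}.$$
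(ii) *If $G$ is connected with unit Perron vector $(p_v)$, and $x_v=p_v^2$, then*
$$\lambda(G)^2\le2\sum_{e\in E}\mathbb E^x\Bigl[1-\frac1{X_e}\Bigr].$$

Part (i) strengthens the case $(p,s)=(2,3)$ of (2), and part (ii) strengthens (4).

**Sources of the methods.** Replacing all non-neighbours of a vertex by copies of that vertex is Erdős's [8] form of Zykov's symmetrization. Füredi [9] used it to prove linear stability for Turán's theorem. Theorem 1 is in the spirit of the dense neighbourhood theorems of Bollobás and Thomason [5] and Bondy [6]. The random partition in Section 3 is the Pivot algorithm of Ailon, Charikar and Newman [2], run on the complement of $G$. Charging errors to bad triples also comes from their analysis.

## 2. Proof of Theorem 1

For a graph $H$ and a vertex $u$ of $H$, put
$$M_H(u)=e(H[N_H(u)])+d_H(u)\bigl(|V(H)|-d_H(u)\bigr).$$
This is the number of edges after every non-neighbour of $u$ is replaced by a copy of $u$.

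Call a set of three vertices *bad* if it spans exactly one edge. Its *apex* is the vertex not on that edge. Define two counts.

- $I_H(u)$ is the number of edges inside $V(H)\setminus N_H(u)$. Equivalently, it counts the bad triples with apex $u$.
- $D_H(u)$ is the number of non-edges between $N_H(u)$ and $V(H)\setminus N_H(u)$. Equivalently, it counts the bad triples whose edge contains $u$.

Then
$$M_H(u)-e(H)=D_H(u)-I_H(u),\qquad\sum_uD_H(u)=2\sum_uI_H(u).\tag{9}$$

**Lemma 5.** *If $(z_u)_{u\in V(H)}$ are positive numbers with $\max z_u\le2\min z_u$, then*
$$\sum_uz_u\bigl(M_H(u)-e(H)\bigr)\ge0.$$

*Proof.* By (9), the left side is a sum over bad triples. A triple with edge $uv$ and apex $w$ contributes $z_u+z_v-z_w\ge0$. ∎

**Lemma 6.** *Put $y_v=d(v)/(2M_G(v))$ if $d(v)>0$, and $y_v=0$ otherwise. Then $\sum_vy_v\le1$. If equality holds, then $G$ is complete multipartite.*

*Proof.* Every edge $uv$ satisfies
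$$a(uv)\ge d(u)+d(v)-n.\tag{10}$$
Therefore
$$2M_G(v)=\sum_{u\sim v}a(uv)+2d(v)(n-d(v))\ \ge\ \sum_{u\sim v}d(u)+d(v)(n-d(v)).$$
For $d(v)>0$, multiplying by $y_v^2/d(v)$ gives
$$y_v\ge\sum_{u\sim v}\frac{d(u)}{d(v)}\,y_v^2+\sum_{u\not\sim v}y_v^2.$$
This also holds for isolated $v$. Now sum over $v$ and pair the terms $(u,v)$ and $(v,u)$. For adjacent pairs use
$$\frac{d(u)}{d(v)}y_v^2+\frac{d(v)}{d(u)}y_u^2\ge2y_uy_v,$$
and for nonadjacent pairs use $y_u^2+y_v^2\ge2y_uy_v$. We obtain $\sum_vy_v\ge(\sum_vy_v)^2$, so $\sum_vy_v\le1$.

If $\sum_vy_v=1$, then (10) is tight for every edge, so $G$ has no bad triple. Non-adjacency is then an equivalence relation, and $G$ is complete multipartite. ∎

*Proof of Theorem 1.* Fix a vertex $v$ of degree $d>0$ and let $H=G[N(v)]$, so that $M_G(v)=e(H)+d(n-d)$. For $u\in N(v)$, write $a=a(uv)$ and $b=b(uv)$. Then $M_H(u)=b+a(d-a)$, and hence
$$M_H(u)+d(n-d)=b+a(n-a)+(d-a)(n-d)\le\mu(uv).$$
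The last step holds because the integers $d-a$ and $n-d$ sum to $n-a$. Thus
$$\mu(uv)-M_G(v)\ge M_H(u)-e(H).$$

Every value of $\mu$ lies between $\lfloor n^2/4\rfloor$ and $\binom n2$, and $\binom n2\le2\lfloor n^2/4\rfloor$. So Lemma 5 applies to $H$ with $z_u=1/\mu(uv)$. It gives
$$\sum_{u\sim v}\Bigl(1-\frac{M_G(v)}{\mu(uv)}\Bigr)\ge0,\qquad\text{that is,}\qquad\sum_{u\sim v}\frac1{\mu(uv)}\le\frac{d}{M_G(v)}=2y_v.$$
Summing over $v$ and applying Lemma 6 yields $\sum_e1/\mu(e)\le\sum_vy_v\le1$.

If equality holds, then $G$ has an edge, and it is complete multipartite by Lemma 6. An edge between classes of sizes $p$ and $q$ has
$$\mu(e)\ge m-pq+\lfloor(p+q)^2/4\rfloor\ge m,$$
and the last inequality is strict unless $|p-q|\le1$. Hence $G$ is a Turán graph. Conversely, in $T_r(n)$ with $r\ge2$, every edge has $\mu(e)=m$.

Inequality (5) follows from $\mu(e)\le t_{c(e)}(n)$.

For (6), it suffices to show that $2\mu(e)\le(1-1/\rho)n^2$, where $\rho=\rho(e)\ge2$. This is clear if $\mu(e)=\lfloor n^2/4\rfloor$, which includes the case $a=0$. Otherwise, by Cauchy–Schwarz,
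$$2\mu(e)\le n^2-(a^2-2b)-\frac{(n-a)^2}2=n^2-\frac{a^2}{\rho-2}-\frac{(n-a)^2}2\le n^2-\frac{n^2}\rho.\qquad∎$$

## 3. Random greedy cliques

Fix positive vertex weights $x$. Write $x(A)=\sum_{v\in A}x_v$ and $x^A=\prod_{v\in A}x_v$. Start with $U=V$, and repeat the following steps while $U\neq\emptyset$.

1. Choose a *pivot* $v\in U$ with probability $x_v/x(U)$.
2. Make $U\setminus N(v)$ a new class, and set $Y_v=x(U\setminus N(v))$.
3. Replace $U$ by $U\cap N(v)$.

Set $Y_v=0$ if $v$ is never a pivot, and write $Y^S=\prod_{v\in S}Y_v$. The pivots form a maximal clique, whose order we denote by $X$. Thus $X$ is distributed as $X_\emptyset$. More generally, $X_S-|S|$ is distributed as the number of pivots for the graph $G[N(S)]$.

The classes partition $V$, so $\sum_vY_v=x(V)$. Let $K$ be the complete $X$-partite graph with these classes. When $x\equiv1$, the number of $s$-cliques of $K$ is
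$$k_s(K)=\sum_{S\in\mathcal K_s}Y^S.\tag{11}$$

The key lemma says that this single process controls the greedy extensions of all cliques at once.

**Lemma 7.** *For every clique $S$ and every function $f:\mathbb Z_{\ge0}\to[0,\infty)$,*
$$\mathbb E^x\bigl[f(X)\,Y^S\bigr]\ \ge\ x^S\,\mathbb E^xf(X_S).$$
*Equality holds if $|S|\le1$. The inequality is strict if $\mathbb E^xf(X_S)>0$ and some vertex is nonadjacent to two vertices of $S$.*

*Proof.* We use induction on $|V|$, allowing the graph with no vertices. The case $S=\emptyset$ is trivial, so let $S\ne\emptyset$ and put $F=\mathbb E^xf(X_S)$.

Condition on the first pivot $v$. The rest of the process is the same process on $G[N(v)]$. We apply the induction hypothesis to this graph, with the function $k\mapsto f(k+1)$. There are three cases.

- **$v\in S$.** Here $Y_v=x(V\setminus N(v))$. In $G[N(v)]$, the clique $S\setminus\{v\}$ has common neighbourhood $N(S)$. So the conditional expectation of $f(X)Y^S$ is at least $x(V\setminus N(v))\,x^{S\setminus\{v\}}F$.
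- **$v\in N(S)$.** In $G[N(v)]$, the clique $S$ has common neighbourhood $N(S\cup\{v\})$. So the conditional expectation is at least $x^S\,\mathbb E^xf(X_{S\cup\{v\}})$.
- **$v\notin S\cup N(S)$.** Some vertex of $S$ is removed without being a pivot, so $Y^S=0$.

Conditioning the greedy extension of $S$ on its first step gives
$$\sum_{v\in N(S)}x_v\,\mathbb E^xf(X_{S\cup\{v\}})=x(N(S))\,F.$$
This also holds when $N(S)=\emptyset$. Averaging the three cases over $v$, we get
$$\mathbb E^x[f(X)Y^S]\ \ge\ x^SF\cdot\frac{x(N(S))+\sum_{v\in S}x(V\setminus N(v))}{x(V)}.$$

The set $N(S)$ and the sets $V\setminus N(v)$, for $v\in S$, cover $V$. So the fraction is at least $1$. It exceeds $1$ if some vertex is nonadjacent to two vertices of $S$. If $|S|=1$, the fraction equals $1$, and every use of the induction hypothesis was an equality. ∎

From now on $x\equiv1$, unless stated otherwise.

*Proof of Theorem 2.* A complete $r$-partite graph on $n$ vertices has at most $Z_s(n,r)$ cliques of order $s$. For $r\ge s$, equality holds only for $T_r(n)$. Indeed, moving a vertex from a class of size $p$ to a class of size $q\le p-2$ strictly increases the count.

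Let $f(r)=1/Z_s(n,r)$ for $s\le r\le n$, and let $f(r)=0$ otherwise. By Lemma 7 and (11),
$$\sum_{S\in\mathcal K_s}\mathbb Ef(X_S)\le\mathbb E\bigl[f(X)\,k_s(K)\bigr]\le1.$$
This proves (7).

Suppose that equality holds. Then every outcome has $X\ge s$ and $K\cong T_X(n)$. Each maximal clique is the set of pivots with positive probability, so every edge lies in an $s$-clique. By the strictness statement in Lemma 7, no vertex is nonadjacent to both ends of an edge. Thus $G$ is complete multipartite. It follows that $K=G$ in every outcome, so $G\cong T_r(n)$ with $r\ge s$. Conversely, in $T_r(n)$ we always have $X_S=r$, and (7) is tight.

For (8), first apply Lemma 7 with $f\equiv1$. Then use $\sum_vY_v=n$ and the equality case of Lemma 7 for single vertices:
$$|\mathcal K_s|\le\mathbb E\,k_s(K)\le\mathbb E\,Z_s(n,X)=\frac1n\sum_v\mathbb E\bigl[Z_s(n,X)Y_v\bigr]=\frac1n\sum_v\mathbb E\,Z_s(n,X_v).\qquad∎$$

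## 4. Stability

Put $\phi(r)=r/(r-1)$ for $r\ge2$, and $\phi(0)=\phi(1)=1$.

*Proof of Theorem 3.* Let $K$ be the random graph of Section 3. Put $I=|E(G)\setminus E(K)|$ and $D=|E(K)\setminus E(G)|$.

Consider a step with current set $U$ and pivot $u$. The new class contains $I_{G[U]}(u)$ edges of $G$. There are $D_{G[U]}(u)$ non-edges of $G$ between this class and all later classes. Summed over the steps, these numbers give $I$ and $D$.

Given $U$, the pivot is uniform in $U$, so (9) gives $\mathbb ED=2\,\mathbb EI$. Since $\operatorname{dist}(G,K)=D+I$ and $e(K)-m=D-I$, we obtain
$$\mathbb E\operatorname{dist}(G,K)=3\,\mathbb E[e(K)-m].\tag{12}$$

Apply Lemma 7 with $f=\phi-1\ge0$ to every edge, and sum. This gives
$$\sum_e\mathbb E\phi(X_e)-m\le\mathbb E[\phi(X)e(K)]-\mathbb E\,e(K).\tag{13}$$

Let $n_1,\dots,n_X$ be the class sizes of $K$, and put $B=\frac12\sum_i(n_i-n/X)^2$. Then $e(K)=(1-1/X)n^2/2-B$. Hence
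$$\phi(X)e(K)\le n^2/2-B,\tag{14}$$
including when $X=1$. Combining (12)–(14),
$$\delta\ge\mathbb E\bigl[\tfrac13\operatorname{dist}(G,K)+B\bigr].$$
Some outcome, with $X=r$ say, therefore satisfies the main inequality of the theorem.

It remains to balance the classes of this outcome. Let $\mathbf n=(n_1,\dots,n_r)$, and let $\mathbf n'$ list the class sizes of $T_r(n)$. Among integer vectors with sum $n$, the vector $\mathbf n'$ is a closest one to $(n/r,\dots,n/r)$. By the triangle inequality, $\|\mathbf n-\mathbf n'\|_2\le2\sqrt{2B}\le2\sqrt{2\delta}$.

Move vertices from classes that are too large to classes that are too small. The number of pairs whose adjacency changes is at most
$$\sum_i\left|\binom{n_i}2-\binom{n_i'}2\right|\le\frac12\|\mathbf n-\mathbf n'\|_2\,\|\mathbf n+\mathbf n'\|_2\le2n\sqrt{2\delta}.\qquad∎$$

**The constant is at least $12/5$.** Let $G$ be the complement of $k$ disjoint $5$-cycles. Every maximal clique has order $2k$, and $m=\binom{5k}2-5k$. This gives $\delta=5k^2/(4k-2)$.

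The distance from $G$ to a complete multipartite graph with classes $V_i$ is $5k-\sum_i\sigma(V_i)$, where $\sigma(A)$ is the number of non-edges minus the number of edges of $G[A]$. Splitting the classes along the cycles does not increase this distance. A subset of one cycle with $1,2,3,4,5$ vertices has $\sigma$ at most $0,1,1,0,0$, respectively. So each cycle contributes at most $2$ to $\sum_i\sigma(V_i)$. The distance is therefore at least $3k=(12/5-o(1))\delta$.

**The order $n\sqrt\delta$ is needed.** For even $n$ and $1\le j\le n/4$, the graph $K_{n/2+j,\,n/2-j}$ has $\delta=2j^2$. Both of its classes have at least $n/4$ vertices, and their degrees differ by $2j$. Degrees in a Turán graph differ by at most one. So the distance to every Turán graph is at least $n(2j-1)/8$.

## 5. Proof of Theorem 4

**Part (i).** We first bound the sum over triangles by a sum over edges. We then bound that sum by counting pairs of edges.

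*Step 1: an auxiliary inequality.* Let $H$ be a graph on $\ell$ vertices, let $y_u\ge0$ for $u\in V(H)$, and let $g$ be a nonnegative function. We claim that, for the greedy process in $H$,
$$2\sum_{uw\in E(H)}y_uy_w\,\mathbb E\bigl[g(X_{uw})\phi(X_{uw})\bigr]\le\ell\sum_{u\in V(H)}y_u^2\,\mathbb Eg(X_u).\tag{15}$$
Indeed, in every outcome $Y$ is supported on a clique of order $X$, and $\sum_uY_u=\ell$. Two applications of Cauchy–Schwarz give
$$2\phi(X)\sum_{uw\in E(H)}y_uY_u\,y_wY_w\le\Bigl(\sum_uy_uY_u\Bigr)^2\le\ell\sum_uy_u^2Y_u.$$
Multiply by $g(X)$ and take expectations. Then (15) follows from Lemma 7, which is an equality for the terms on the right.

*Step 2: from triangles to edges.* For an edge $uv$ of $G$, put
$$y_{v,u}=\frac{2d(u)}{d(u)+d(v)},\qquad h_{uv}=\frac{2d(u)d(v)}{d(u)+d(v)}.$$
Then $d(v)y_{v,u}^2+d(u)y_{u,v}^2=2h_{uv}$. For a triangle $uvw$ with vertex degrees $\alpha,\beta,\gamma$, the AM–GM inequality gives
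$$y_{v,u}y_{v,w}+y_{u,v}y_{u,w}+y_{w,u}y_{w,v}=4-\frac{8\alpha\beta\gamma}{(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)}\ge3.$$

For each nonisolated $v$, apply (15) to $H=G[N(v)]$, with $y_u=y_{v,u}$ and $g(r)=\sqrt{\phi(r+1)}$. The variable $X_S$ in $H$ is distributed as $X_{S\cup\{v\}}-1$ in $G$. Summing over $v$ and then using Cauchy–Schwarz, we get
$$6\sum_{S\in\mathcal K_3}\mathbb E\frac{\sqrt{X_S(X_S-1)}}{X_S-2}\le2\sum_eh_e\,\mathbb E\sqrt{\phi(X_e)}\le2\Bigl(m\sum_eh_e^2\,\mathbb E\phi(X_e)\Bigr)^{1/2}.\tag{16}$$

*Step 3: a bound for one edge.* Fix $e=uv$, and write $h=h_e$, $a=a(e)$ and $b=b(e)$. Run the process of Section 3 on $G[N(e)]$. It produces $X_e-2$ classes, whose sizes $Y_w$ sum to $a$. Cauchy–Schwarz, applied to these sizes together with $h-a$, gives
$$\frac{h^2}{X_e-1}\le(h-a)^2+\sum_wY_w^2.$$
The resulting multipartite graph $K$ has $\mathbb E\,e(K)\ge b$, by Lemma 7 with $f\equiv1$. Hence $\mathbb E\sum_wY_w^2=a^2-2\,\mathbb E\,e(K)\le a^2-2b$.

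Also $a\le h\le(d(u)+d(v))/2$, so
$$h^2+(h-a)^2=2h(h-a)+a^2\le(d(u)+d(v))(h-a)+a^2.$$
The right side equals $d(u)d(v)+(d(u)-a)(d(v)-a)$. Therefore
$$h^2\,\mathbb E\phi(X_e)\le d(u)d(v)+(d(u)-a)(d(v)-a)+(a^2-2b).\tag{17}$$

*Step 4: counting pairs of edges.* The right side of (17) counts the walks $(p,u,v,q)$ with weights. A walk has weight $2$ if one of the following mutually exclusive conditions holds, and weight $1$ otherwise:

- (A) $p\not\sim v$ and $u\not\sim q$;
- (B) $p\sim v$, $u\sim q$ and $p\not\sim q$.

Sum over all ordered adjacent pairs $(u,v)$. Group the walks by the ordered pair of edges $(e_1,e_2)=(\{p,u\},\{v,q\})$. The walks in a group correspond to the adjacent pairs in $e_1\times e_2$. Each group has total weight at most $4$:

- With at most two adjacent pairs, this is immediate.
- With three, (A) is impossible and (B) holds for exactly one walk.
- With four, neither condition holds.

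There are at most $m^2$ groups, so $2\sum_eh_e^2\,\mathbb E\phi(X_e)\le4m^2$. The right side of (16) is thus at most $(2m)^{3/2}$. Part (i) follows, because
$$\binom r2^{3/2}\binom r3^{-1}=\frac6{2^{3/2}}\cdot\frac{\sqrt{r(r-1)}}{r-2}.$$

**Part (ii).** Put $w_e=\mathbb E^x\phi(X_e)$. Since $x(V)=1$, Lemma 7 and Cauchy–Schwarz give
$$2\sum_{uv\in E}w_{uv}x_ux_v\le\mathbb E^x\Bigl[2\phi(X)\sum_{uv\in E}Y_uY_v\Bigr]\le\mathbb E^x\Bigl[\Bigl(\sum_vY_v\Bigr)^2\Bigr]=1.$$
We finish with the Cauchy–Schwarz step that is standard for such spectral bounds and goes back to Nikiforov:
$$\lambda(G)^2=\Bigl(2\sum_{uv\in E}p_up_v\Bigr)^2\le\Bigl(2\sum_{uv\in E}w_{uv}x_ux_v\Bigr)\Bigl(2\sum_{e}\frac1{w_e}\Bigr)\le2\sum_e\frac1{w_e}.$$
By Jensen's inequality, $1/w_e\le\mathbb E^x[1/\phi(X_e)]=\mathbb E^x[1-1/X_e]$. ∎

## 6. Concluding remarks

Malec and Tompkins also asked their divisibility question for paths. There the analogue of (5) is false. Let $P_k$ be the path with $k$ edges, and let $p(e)$ be the length of a longest path containing $e$. We have $\operatorname{ex}(5,P_3)=4$ and $\operatorname{ex}(5,P_2)=2$. So the disjoint union of $K_3$ and $K_2$ satisfies
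$$\sum_e\frac1{\operatorname{ex}(5,P_{p(e)+1})}=\frac34+\frac12>1.$$

We have shown that $c(S)$ can be replaced by $X_S$, under an expectation, in (2) when $p=1$ and when $(p,s)=(2,3)$. We do not know whether this holds for all $p<s$.
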